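# A Height Theorem for Associative Deformations of Exterior Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an associative differential graded algebra over a polynomial ring $S$ with generators of positive even degree. Suppose that the fibre of $A$ at the origin has the cohomology ring of a simply connected product of $k$ spheres. We prove, over any field, that the support of $H(A)$ has codimension at most $k$. For commutative algebras in characteristic $0$ this is due to Allday and Halperin.

Outside characteristic $2$ we prove more: the codimension is at most the order of growth of Tor over the fibre. The proof compares two estimates for negative cyclic homology, taken over a discrete valuation ring with the given residue field.

---

Let $K$ be a field and let $S=K[x_1,\dots,x_r]$, where the $x_i$ have positive even degrees. If a torus of rank $r$ acts freely on a finite complex $X$, its equivariant cohomology is computed by a free differential graded $S$-module with finite-dimensional cohomology and with fibre $H^*(X)$. Following Carlsson [1986], one may ask which of the expected bounds on $r$ are consequences of algebra alone, and how much multiplicative structure they require. Three results frame the question.

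- Allday and Halperin [1978] proved that a torus acting almost freely on a product of $k$ spheres has rank at most $k$. The argument applies to *commutative* differential graded algebras in characteristic $0$. A Sullivan model supplies at most $k$ equations, and Krull's height theorem finishes the proof. Hanke [2009] carried this method over to actions of $(\mathbf Z/p)^r$ when $p$ is large compared with $\dim X$.

- In characteristic $2$ no multiplication is needed. VandeBogert [2026] proved that a free differential module with a flag, whose homology has codimension $c$, has rank at least $2^c$.

- In every other characteristic the bound $2^c$ fails for modules, by Iyengar and Walker [2018]. Rüping and Stephan [2022] used multiplicativity to show that the corresponding complexes over group algebras do not come from spaces.

We show that for products of spheres an *associative* multiplication is enough, in every characteristic.

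**Height Theorem.** *Let $A$ be an associative differential graded $S$-algebra with $H(A)$ bounded below. Suppose that $H(A\otimes^{\mathbf L}_SK)$ is isomorphic as a graded algebra to the cohomology of a product of $k$ spheres of dimensions at least $2$. Then*
$$\operatorname{codim}_S H(A)\le k .$$
*In particular, if $H(A)$ is finite dimensional then $r\le k$.*

No relation is assumed between the characteristic and the dimensions of the spheres. The classical proof does not extend to this setting, even over $\mathbf Q$. Its equations are the constant terms of the differentials of the generators, and in an associative algebra these need not define the support (Example 6.2).

In place of equations we use Hochschild homology. Its growth is bounded above in terms of $H(A)$ and the fibre (Proposition 2.1). The main point is a lower bound that depends only on $S$.

**Theorem 5.1.** *Suppose that $\operatorname{char}K\ne2$ and that $A$ is simply connected over $S$, in the sense of Section 1. Let $w$ be the largest degree of a variable. Then for all $n\ge1$,*
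$$\sum_{m\le(2w+8)n}\dim_K HH(A/S)^m\ \ge\ \frac15\binom{2n+r}{r}.$$

In characteristic $0$ the reason is that $S$ embeds in the periodic cyclic homology of $K$ over $S$. This is the phenomenon behind Goodwillie's theorem [1985] on nilpotent extensions. In characteristic $p$ the polynomial ring is replaced by a divided power algebra, in which $x_i^p=0$.

To recover the missing monomials we work over a discrete valuation ring with residue field $K$. This raises the order of growth by one on each side of the inequality. We use the well-known facts that the Hochschild homology of $\mathbf F_p$ over $\mathbf Z$ is a divided power algebra and that $p^a/a!$ tends to $0$ for odd $p$; see Bhatt [2012] for their role in derived de Rham cohomology. The comparison of a deformed differential with its special value goes back to Smith theory, and it is also the last step of VandeBogert's proof.

Our result falls short of the rank conjecture for free actions of $(\mathbf Z/p)^r$ on products of spheres at odd primes. In that problem the cohomology of the base has exterior generators as well as polynomial ones, and our argument does not apply. Nor do we prove Theorem 5.1 in characteristic $2$. There the Height Theorem is a consequence of VandeBogert's result.

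## 1. Notation and Background

Differentials have degree $+1$, and $M[a]^i=M^{a+i}$. A DG algebra is associative and unital. A DG algebra over a commutative DG ring $Q$ is one in which $Q$ acts centrally in the graded sense. It is *semifree* if it is obtained from $Q$ by successively adjoining noncommuting variables whose differentials are cycles already present.

Every DG $Q$-algebra receives a quasi-isomorphism from a semifree one. Semifree algebras are semifree as $Q$-modules, and maps out of them lift along surjective quasi-isomorphisms. See Félix, Halperin and Thomas [1995] for this material.

A graded vector space $V$ has *growth at most $a$* if $\sum_{i\le n}\dim V^i=O(n^a)$. Growth bounds add under tensor products. A finitely generated graded $S$-module of Krull dimension $e$ has growth at most $e$.

We recall the construction of minimal resolutions.

**Lemma 1.1.** *Let $\Gamma$ be a DG $K$-algebra with $\Gamma^0=K$ and $\Gamma^i=0$ for $i<0$ and for $i=1$. Every DG $\Gamma$-module $M$ with $H(M)$ bounded below has a semifree resolution $\Gamma\otimes_KZ$ such that $Z$ is bounded below and*
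$$d(Z^m)\subset\Gamma^{\ge2}\otimes Z^{<m}.$$
*In particular, $Z\cong H(K\otimes^{\mathbf L}_\Gamma M)$.*

*Proof.* Proceed by increasing degree. In degree $m$, first adjoin cycles to make the map to $M$ surjective on $H^m$. Then adjoin generators of degree $m$ that kill a basis of the kernel on $H^{m+1}$. Since $\Gamma^1=0$, their differentials involve only generators of smaller degree, and they create no new elements of degree $m+1$. ∎

For a DG $S$-algebra $A$, write $\bar A=A\otimes^{\mathbf L}_SK$. We call $A$ *simply connected over $S$* if $H(A)$ is bounded below, each $H^i(\bar A)$ is finite dimensional, and
$$H^0(\bar A)=K,\qquad H^i(\bar A)=0\quad\text{for } i<0\text{ and for }i=1 .$$

By Lemma 1.1, such an $A$ is quasi-isomorphic as a module to $S\otimes H(\bar A)$ with some differential. Thus $S\to H(A)$ is bijective in degrees $\le1$ and injective in degree $2$. Adjoining variables degree by degree, we may therefore replace $A$ by a semifree algebra $S\langle V\rangle$ with $V$ in degrees $\ge2$. We always make this replacement. Then $\bar A=A\otimes_SK$, and projection to degree $0$ is a map of DG $S$-algebras $A\to K$. We set
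$$T(A)=H(K\otimes^{\mathbf L}_{\bar A}K).$$

For a DG $Q$-algebra $\Gamma$, let $C(\Gamma/Q)$ be the normalized Hochschild complex. It is the direct sum totalization of the normalization of the cyclic object $s\mapsto\Gamma^{\otimes_Q(s+1)}$, with the $s$-th term shifted by $[s]$. Write $b$ for its total differential and $B$ for Connes' operator, which has degree $-1$. Then
$$b^2=B^2=bB+Bb=0,$$
so $C(\Gamma/Q)$ is a *mixed complex*. We write $HH(A/S)^m$ for $H^m(C(A/S),b)$.

For any mixed complex $X$, let $X[[t]]$ be the complex of formal power series in a variable $t$ of degree $2$, with differential $b+tB$. Every homogeneous element of $Q[t]$ is a cycle in $C(\Gamma/Q)[[t]]$ when $Q$ has zero differential.

We use two results from the literature.

**Hochschild–Kostant–Rosenberg map** (Burghelea and Vigué-Poirrier [1988]; Loday [1998], Sections 2.3 and 5.4). Let $P$ be a commutative DG algebra over a commutative ring $Q$ containing $\mathbf Q$. Let $\delta$ be the de Rham differential on $\Omega_{P/Q}$, regarded as having degree $-1$. With the usual signs, the formula
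$$a_0\otimes\cdots\otimes a_s\longmapsto\pm\frac1{s!}\,a_0\,\delta a_1\cdots\delta a_s$$
defines a map of mixed complexes $(C(P/Q),b,B)\to(\Omega_{P/Q},d,\delta)$ that is the identity for $s=0$.

**VandeBogert's theorem** ([2026], Theorem A). Let $R$ be a regular Noetherian domain of characteristic $2$. Let $F$ be a differential $R$-module with a finite filtration that has finite free quotients and is lowered by the differential. If $H(F)\neq0$, then $\operatorname{rank}F\ge2^{\operatorname{codim}H(F)}$.

## 2. The Size of Hochschild Homology

From now on $A$ is simply connected over $S$.

**Proposition 2.1.** *For every $m$,*
$$\dim HH(A/S)^m\le\sum_i\dim H^i(A)\cdot\dim T(A)^{m-i}.$$
*In particular, $HH(A/S)$ vanishes in negative degrees and is finite dimensional in each degree.*

*Proof.* The algebra $A^e=A\otimes_SA^{\rm op}$ satisfies the hypotheses of Lemma 1.1. Let $A^e\otimes Z$ be the resulting resolution of the bimodule $A$.

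To identify $Z$, use the bar resolution of $A$ over $S$. Applying $K\otimes_{A^e}-$ to it gives the bar construction of the augmented algebra $\bar A$. Hence $Z\cong T(A)$. Because $H(\bar A)$ is simply connected and finite dimensional in each degree, $T(A)$ lies in nonnegative degrees and is finite dimensional in each degree.

Now $HH(A/S)$ is the cohomology of
$$A\otimes_{A^e}(A^e\otimes Z)=A\otimes Z.$$
The subcomplexes $A\otimes Z^{\le j}$ form a filtration that is finite in each degree. Its quotients are $A\otimes Z^j$ with the differential of $A$. The long exact sequences give the inequality. ∎

## 3. Thickening the Ground Field

In this section and the next, assume that $\operatorname{char}K\ne2$. Choose a discrete valuation ring $W$ with residue field $K$ as follows.

- If $K$ has characteristic $0$, take $W=K[[\pi]]$.
- If $K$ has odd characteristic $p$, take a Cohen ring of $K$, with uniformizer $\pi=p$.

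In both cases the fraction field $L$ of $W$ has characteristic $0$. The normalized valuation $v$ satisfies
$$v(s!)\le s/2\qquad\text{for all }s\ge0, \tag{1}$$
since $v_p(s!)\le s/(p-1)$.

Set $Q=W[x_1,\dots,x_r]$, and let
$$Q'=Q\oplus Q\varepsilon,\qquad \deg\varepsilon=-1,\quad\varepsilon^2=0,\quad d\varepsilon=\pi .$$
The map $Q'\to S$ is a quasi-isomorphism. Choose a semifree $Q'$-algebra $\tilde A$ with a quasi-isomorphism $\tilde A\to A$. Then $\tilde A\otimes_{Q'}S\to A$ is a quasi-isomorphism of semifree $S$-algebras, so
$$H(C(\tilde A/Q'))=HH(A/S). \tag{2}$$
No lifting of $A$ to $W$ is assumed here. We are only resolving $A$ as a $Q'$-algebra.

Let $\Gamma$ be a DG $Q'$-algebra that is free as a graded $Q'$-module. Let $I_s$ be the kernel of the multiplication map $Q'^{\otimes_Q(s+1)}\to Q'$. Since $Q'$ is central in $\Gamma$, the subcomplexes
$$I_s^{\,i}\cdot\Gamma^{\otimes_Q(s+1)}$$
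are preserved by the faces, degeneracies and cyclic operators. They define a decreasing filtration $F^i$ of $C(\Gamma/Q)$ by mixed subcomplexes, natural in $\Gamma$. Set
$$X_n(\Gamma)=C(\Gamma/Q)/F^{n+1}.$$

**Lemma 3.1.** *With respect to the differential $b$, the complex $F^i/F^{i+1}$ is homotopy equivalent to $C(\Gamma/Q')[2i]$.*

*Proof.* Write $\varepsilon_0,\dots,\varepsilon_s$ for the copies of $\varepsilon$ in $Q'^{\otimes_Q(s+1)}$. Let $D_s$ be the free abelian group of rank $s$ spanned by their differences. These differences are cycles and generate $I_s$, and
$$Q'^{\otimes_Q(s+1)}=Q'\otimes_{\mathbf Z}\textstyle\bigwedge D_s .$$
The module $\Gamma^{\otimes_Q(s+1)}$ is free over this graded ring. Thus, before normalization, the $i$-th quotient of the filtration is the simplicial object
$$s\longmapsto\bigl(\textstyle\bigwedge^iD_s\bigr)[i]\otimes_{\mathbf Z}\Gamma^{\otimes_{Q'}(s+1)} .$$

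The simplicial abelian group $\bigwedge^iD_\bullet$ is free of rank $\binom si$ in simplicial degree $s$. If $N_j$ is the $j$-th term of its normalization, the Dold–Kan decomposition shows that $N_j$ is free and that
$$\binom si=\sum_j\binom sj\operatorname{rank}N_j\qquad\text{for all }s.$$
Hence $N_i=\mathbf Z$ and the other $N_j$ vanish.

The Eilenberg–Zilber equivalence and its homotopies are natural, so they commute with the internal differentials and pass to direct sum totalizations. The group $N_i$ contributes a second shift by $[i]$, which gives the result. ∎

**Proposition 3.2.** *For all $n\ge0$ and all $m$,*
$$\operatorname{length}_W H^m\bigl(X_n(\tilde A)[[t]]\bigr)\le(n+1)\sum_{j\le m+2n}\dim_KHH(A/S)^j .$$

*Proof.* Put $X=X_n(\tilde A)$. By Lemma 3.1 and (2),
$$\operatorname{length}H^a(X)\le\sum_{i=0}^n\dim HH(A/S)^{a+2i}. \tag{3}$$
In particular $H^a(X)=0$ for $a<-2n$. It follows that $H^a(X[[t]])=0$ for $a<-2n$, since a cycle of such a degree can be written as a boundary one coefficient at a time.

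For large $l$, therefore, $t^lX[[t]]$ has no cohomology in degree $m$. The quotient $X[[t]]/t^l$ has a finite filtration with quotients $X[-2j]$ for $0\le j<l$. Hence
$$\operatorname{length}H^m(X[[t]])\le\sum_{j\ge0}\operatorname{length}H^{m-2j}(X).$$
Now apply (3). ∎

## 4. A Character on the Koszul Complex

Let $P$ be the Koszul complex of $\pi,x_1,\dots,x_r$ over $Q$:
$$P=Q\otimes\textstyle\bigwedge(\varepsilon,e_1,\dots,e_r),\qquad d\varepsilon=\pi,\quad de_i=x_i .$$
It is a commutative DG $Q'$-algebra, free as a graded $Q'$-module. The map $P\to K$ is a surjective quasi-isomorphism. We show that the monomials of moderate degree remain independent, modulo a high power of $\pi$, in the cohomology of $X_{4n}(P)[[t]]$.

**Proposition 4.1.** *Let*
$$z=\sum_{|\alpha|\le2n}c_\alpha x^\alpha t^{j_\alpha},\qquad c_\alpha\in W,$$
*be homogeneous, where $|\alpha|=\alpha_1+\dots+\alpha_r$. If $z$ is a boundary in $X_{4n}(P)[[t]]$, then every $c_\alpha$ is divisible by $\pi^n$.*

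*Proof.* The normalized complex $C(P/Q)$ has a $Q$-basis consisting of the tensors $m_0\otimes\cdots\otimes m_s$, where the $m_j$ are exterior monomials and $m_j\ne1$ for $j\geq1$. Define the *weight* of such a tensor to be the number of occurrences of $\varepsilon$.

By the description of $I_s$ in Lemma 3.1, the subcomplex $F^{i}$ lies in the span of the tensors of weight at least $i$, and it contains every tensor of weight at least $i+1$. Since $\deg e_j\ge1$, a tensor of weight $a$ has degree at least $-2a$. Thus $X_{4n}(P)$ is bounded below, and its homogeneous power series in $t$ are polynomials. We may therefore write
$$z=(b+tB)y+y',\qquad y\in C(P/Q)[t],\quad y'\in F^{4n+1}[t]. \tag{4}$$

Extend scalars from $W$ to $L$. The de Rham algebra of $P\otimes_W L$ over $L[x]$ is
$$\Omega=(P\otimes_W L)[\delta\varepsilon,\delta e_1,\dots,\delta e_r].$$
Define a map of $L[x,t]$-algebras $\Omega[t]\to L[x,t,t^{-1}]$ by
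$$\varepsilon,\,e_i\mapsto0,\qquad\delta\varepsilon\mapsto-\pi/t,\qquad\delta e_i\mapsto-x_i/t .$$
The derivation $d+t\delta$ takes the generators to $\pi+t\delta\varepsilon$, to $x_i+t\delta e_i$, or to $0$. Our map kills all of these, so it kills the whole image of $d+t\delta$. Composing with the Hochschild–Kostant–Rosenberg map gives a $Q[t]$-linear map
$$\phi:C(P/Q)[t]\longrightarrow L[x,t,t^{-1}],\qquad\phi(1)=1,\qquad\phi\circ(b+tB)=0 .$$
Applying $\phi$ to (4), we get $z=\phi(y')$.

The value of $\phi$ on a basis tensor is $0$ unless $m_0=1$ and each of $m_1,\dots,m_s$ is a single generator. In that case, suppose that $\varepsilon$ occurs $a$ times and that $e_i$ occurs $\beta_i$ times. The value is
$$\pm\frac{\pi^ax^\beta}{s!\,t^s},\qquad s=a+|\beta| .$$

The tensors occurring in $y'$ have $a>4n$. A $Q[t]$-multiple of the displayed value can contribute to the coefficient of $x^\alpha$ only if $|\beta|\le|\alpha|$. For $|\alpha|\le 2n$, inequality (1) shows that every such contribution has valuation at least
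$$a-\frac{a+|\beta|}2=\frac{a-|\beta|}2>n .$$
Thus $\pi^n$ divides $c_\alpha$. ∎

This last estimate is the step that fails in characteristic $2$, where $2^a/a!$ has valuation $1$ whenever $a$ is a power of $2$.

## 5. Growth and Height

**Theorem 5.1.** *Suppose that $\operatorname{char}K\ne2$ and that $A$ is simply connected over $S$. Let $w$ be the largest degree of a variable. Then for all $n\ge1$,*
$$\sum_{m\le(2w+8)n}\dim_K HH(A/S)^m\ \ge\ \frac15\binom{2n+r}{r}.$$

*Proof.* Since $\tilde A$ is semifree, the composite $\tilde A\to A\to K$ lifts to a map of DG $Q'$-algebras $\tilde A\to P$. It induces a $Q[t]$-linear map
$$X_{4n}(\tilde A)[[t]]\longrightarrow X_{4n}(P)[[t]]$$
that takes $1$ to $1$.

The variables have even degree. So for each $\alpha$ with $|\alpha|\le2n$ there is an integer $j_\alpha\ge0$ such that $x^\alpha t^{j_\alpha}$ has degree $2wn$. This gives $\binom{2n+r}r$ cycles in $X_{4n}(\tilde A)[[t]]$.

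By Proposition 4.1, every $W$-linear relation among their classes has all its coefficients in $\pi^nW$. The submodule they generate therefore has length at least $n\binom{2n+r}r$. Proposition 3.2 now yields
$$n\binom{2n+r}r\le(4n+1)\sum_{m\le2wn+8n}\dim HH(A/S)^m .$$
Since $4n+1\le5n$, the theorem follows. ∎

**Corollary 5.2.** *Suppose that $\operatorname{char}K\ne2$, that $A$ is simply connected over $S$, and that $H(\bar A)$ is finite dimensional. If $T(A)$ has growth at most $\kappa$, then*
$$\operatorname{codim}_SH(A)\le\kappa .$$

*Proof.* By Lemma 1.1, $H(A)$ is a finitely generated $S$-module. Let $e$ be its Krull dimension. By Proposition 2.1, $HH(A/S)$ has growth at most $e+\kappa$. Theorem 5.1 then forces $r\le e+\kappa$. ∎

The hypothesis on growth can be checked on the cohomology ring of the fibre. Filtering the bar construction of $\bar A$ by word length shows that, in each total degree,
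$$\dim T(A)^m\le\dim\operatorname{Tor}^{H(\bar A)}(K,K)^m . \tag{5}$$
The filtration is finite in each degree because the augmentation ideal of $\bar A$ lies in degrees $\ge2$.

*Proof of the Height Theorem.* The hypotheses make $A$ simply connected over $S$. Let $n_1,\dots,n_k$ be the dimensions of the spheres. Then $H(\bar A)$ is the graded tensor product of the algebras $K[u_i]/(u_i^2)$ with $\deg u_i=n_i$. Its Tor has Hilbert series
$$\prod_{i=1}^k\frac1{1-z^{\,n_i-1}}$$
with respect to total degree. By (5), $T(A)$ has growth at most $k$. If $\operatorname{char}K\ne2$, Corollary 5.2 gives the result.

Suppose that $\operatorname{char}K=2$. Lemma 1.1 represents $A$ by a free DG $S$-module of rank $2^k$, whose differential lowers the filtration by degrees of generators. Its cohomology is nonzero, since $H^0(A)=K$. VandeBogert's theorem gives $2^k\ge2^{\operatorname{codim}H(A)}$. ∎

The same argument applies when the cohomology of the fibre is itself noncommutative.

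**Corollary 5.3.** *Let $K$ be any field, and let $A$ be simply connected over $S$. Suppose that*
$$H(\bar A)\cong K\langle u_1,\dots,u_k\rangle\big/\bigl(u_i^{a_i},\ u_ju_i-q_{ij}u_iu_j\ \ (i<j)\bigr)$$
*with $u_i$ homogeneous, $a_i\ge2$ and $q_{ij}\in K^\times$. Then*
$$\dim_KH(\bar A)\ge2^{\operatorname{codim}_S H(A)} .$$
*If $\operatorname{char}K\neq 2$, then moreover $\operatorname{codim}_SH(A)\le k$.*

*Proof.* In characteristic $2$, apply VandeBogert's theorem as above.

Otherwise, note that the minimal resolution of $K$ over $H(\bar A)$ is the twisted tensor product of the periodic resolutions over the $k$ algebras $K[u_i]/(u_i^{a_i})$. Each periodic resolution has one generator in each homological degree. Since $\deg u_i\ge2$, the total degree of that generator is at least its homological degree. So (5) and Corollary 5.2 give $\operatorname{codim}H(A)\le k$. Finally, $\dim H(\bar A)=a_1\cdots a_k\ge2^k$. ∎

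## 6. Examples

**Example 6.1.** Let $A$ be the Koszul complex on $x_1^2,\dots,x_k^2$, where $k\le r$. Its fibre is an exterior algebra on $k$ generators of odd degrees $\ge3$, and $H(A)$ has codimension $k$. Thus the Height Theorem and Corollaries 5.2 and 5.3 are sharp.

**Example 6.2.** Let $S=K[a,b,c]$ with $\deg a=\deg b=6$ and $\deg c=2$. Let $A$ be generated over $S$ by elements $u,v,w$ of degrees $3,3,7$, subject to
$$u^2=a,\qquad v^2=b,\qquad uv=-vu,\qquad w^2=0,\qquad wu=uw,\qquad wv=vw .$$
It is free of rank $8$ over $S$. The formulas
$$du=dv=0,\qquad dw=c\,uv$$
respect the relations and define a differential. The fibre is an algebra of the kind considered in Corollary 5.3.

None of $du,dv,dw$ has a constant term, so the classical recipe produces no equation. Nevertheless
$$d(uw)=-ac\,v,\qquad d(vw)=bc\,u,\qquad d(uvw)=-abc .$$
Hence, up to shifts of degree,
$$H(A)\cong S/(abc)\oplus S/(bc)\oplus S/(ac)\oplus S/(c).$$
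The support is the hypersurface $abc=0$. Its equation is the differential of the product of all three generators.
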